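\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Hard Capacities and PTAS on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fomin, Lokshtanov, Raman and Saurabh [{\em SODA 2011}\,] obtained approximation schemes for many problems on planar graphs by applying separators recursively, at a total price of $\epsilon$ times the optimum. Problems with hard capacities lie outside their framework. Indeed {\sc Capacitated Dominating Set} is W[1]-hard on planar graphs, and to our knowledge a polynomial time approximation scheme (PTAS) for it was known only for bounded capacities. For capacitated facility location and clustering on planar graphs, the known schemes take quasi-polynomial time.

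We apply a standard separator recursion to the difference of two flows instead of the input graph. We show that a flow in a planar graph splits into parts with boundedly many terminals each, so that few terminals are shared between parts. This gives a deterministic polynomial time algorithm for {\sc Capacitated $k$-Median} on planar graphs that opens at most $(1+\epsilon)k$ facilities, respects all capacities, and pays {\em no more than the optimum} for $k$ facilities. The capacities may be arbitrary. We also obtain PTASs for {\sc Capacitated Dominating Set}, for {\sc Capacitated Facility Location} with uniform opening costs, and for {\sc Simultaneous Source Location}. The results extend to graphs of bounded genus with a bounded number of apex vertices. The running times cannot be improved to $f(\epsilon)n^{O(1)}$ for domination or $k$-median unless FPT${}={}$W[1].
\end{abstract}

\section{Introduction}

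Most of the classical location and covering problems can be approximated arbitrarily well on planar graphs. This holds for {\sc Dominating Set}~\cite{Baker}, for {\sc $k$-Median}~\cite{CKM}, and for {\sc Facility Location}, first with uniform opening costs~\cite{CKM} and later with arbitrary ones~\cite{CPP}. Much less is known when facilities have {\em hard capacities}, meaning that each facility can be opened only once and can serve only a prescribed amount of demand. A change in one part of a solution may then displace clients along a chain of full facilities that runs through the whole graph.

In general metrics {\sc Capacitated Facility Location} has constant factor approximations based on local search~\cite{KPR,PTW,BGG}. For {\sc Capacitated $k$-Median}, Li gave constant factor approximations that open $(1+\epsilon)k$ facilities, for uniform capacities~\cite{Li17} and for non-uniform capacities when a facility may be opened twice~\cite{Li16}. Cohen-Addad~\cite{CA} gave approximation schemes for uniform capacities in doubling metrics. {\sc Capacitated Dominating Set} has a logarithmic approximation as a submodular covering problem~\cite{Wolsey}. On planar graphs, Kao, Chen and Lee~\cite{KCL} gave a constant factor approximation for domination with soft capacities, and Becker~\cite{Becker} gave a PTAS for bounded capacities and demands. Two general approaches could be expected to yield approximation schemes without such restrictions.

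The first is the separator approach of Lipton and Tarjan~\cite{LT}, in the form given to it by Fomin, Lokshtanov, Raman and Saurabh~\cite{FLRS}. Their key idea is that separators which are sublinear in the size of a {\em solution} can be applied recursively until every piece is simple, at a total price of an $\epsilon$ fraction of the optimum. This yields efficient schemes (EPTASs), with running time $f(\epsilon)n^{O(1)}$, for a large family of bidimensional problems. With hard capacities the pieces are no longer independent, since they compete for the capacity of the vertices between them. The obstacle is real. Bodlaender, Lokshtanov and Penninkx~\cite{BLP} proved that {\sc Capacitated Dominating Set} is W[1]-hard on planar graphs, so it has no EPTAS unless FPT${}={}$W[1]. For facility location there is a second obstacle, since the treewidth of the input is unrelated to the number of open facilities.

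The second approach embeds the metric at random into a graph of small treewidth and runs a dynamic program there. Cohen-Addad, Le, Pilipczuk and Pilipczuk~\cite{CLPP} obtained in this way quasi-polynomial time approximation schemes for capacitated clustering problems on minor-free graphs. For planar graphs Le~\cite{Le} recently brought the treewidth down to $O(\log n/\epsilon)$. The dynamic program records how much demand passes through each vertex of a bag, so the treewidth appears in the exponent of $n$. Since such embeddings need treewidth $\Omega(\log n)$~\cite{CG}, improving them further does not lead to polynomial time.

In this paper we use a standard separator recursion, similar to that of~\cite{FLRS}, and change the object that is separated. Two solutions differ by a flow. In a planar graph this flow can be drawn as a family of non-crossing curves, and the curves form a planar graph on the facilities that are open in exactly one of the two solutions. The size of this graph is linear in the size of the solutions, however large the input is, and an entire chain of displaced clients is a single edge of it. The recursion now cuts the flow into parts that each involve a bounded number of these facilities. Every part can be applied on its own without violating a capacity, and the changes in service cost add up exactly. The only loss is that a few shared facilities are kept open.

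The resulting algorithm is a local search that changes a bounded number of facilities and then recomputes a minimum cost flow. Given a budget for opening facilities, it exceeds the budget by a factor of at most $1+\epsilon$ and loses nothing in the service cost. From this we derive PTASs for {\sc Capacitated Dominating Set} with arbitrary capacities and for {\sc Capacitated Facility Location} with arbitrary capacities and uniform opening costs. To our knowledge both were open on planar graphs. The absence of any loss in service cost is what makes the application to domination possible.

Several ingredients come from earlier work. The analysis of local search through separators in a graph on two solutions is due to Mustafa and Ray~\cite{MR} and to Chan and Har-Peled~\cite{CH}. The closest result to ours is that of Cohen-Addad, Klein and Mathieu~\cite{CKM} for uncapacitated problems, where that graph comes from a Voronoi diagram. Decomposing the difference of two assignments into paths is standard for capacitated facility location~\cite{KPR,PTW}, and non-crossing decompositions of planar flows are folklore. Pieces have been grouped to meet a global constraint in~\cite{CKM,CDRS,FKRS}. We do this with a standard argument about vertices of polytopes.

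\section{Definitions and Notations}

We write $V$ and $E$ for the vertex set and the arc set of a digraph $G$, and $n=|V|$. Digraphs have no loops but may have parallel arcs. For a function $w$ on $V$ and a set $S\subseteq V$ we put $w(S)=\sum_{v\in S}w(v)$. The symmetric difference of $A$ and $B$ is $A\triangle B$. A real number $a$ {\em conforms} to a real number $b$ if $a=0$ or $ab>0$.

\paragraph{Surfaces and apices.}
Let $\cG_{g,h}$ be the class of graphs and digraphs that have a set $Z$ of at most $h$ vertices, the {\em apices}, such that $G\setminus Z$ embeds in a surface of Euler genus at most $g$. Thus $\cG_{0,0}$ is the class of planar graphs. The class $\cG_{g,h}$ is closed under adding parallel arcs, reversed arcs and pendant vertices. Our algorithms need neither $Z$ nor an embedding.

\paragraph{Networks.}
A {\em network} is a digraph $G$ with the following data, written in binary.
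\begin{itemize}\setlength\itemsep{-1mm}
\item Each arc $e$ has a {\em cost} $c(e)$ and a {\em bound} $b(e)$.
\item Each vertex $v$ has a {\em demand} $d(v)$, a {\em free supply} $s(v)$ and a {\em capacity} $u(v)$.
\item Each vertex $v$ has a rational {\em weight} $w(v)\in[1,\rho]$.
\end{itemize}
All data other than the weights are non-negative integers. The free supply is always available, while the capacity becomes available when a facility is opened at $v$. A vertex that cannot host a facility has capacity $0$.

\paragraph{Flows.}
For $x\in\mathbb{R}^E$ let $\partial x(v)$ be the sum of $x$ over the arcs leaving $v$ minus its sum over the arcs entering $v$. The {\em load} of $v$ is $y_x(v)=d(v)+\partial x(v)$.

\begin{definition}
Let $S\subseteq V$. A vector $x\in\mathbb{R}^E$ is an {\em $S$-flow} if $0\le x(e)\le b(e)$ for every arc $e$, and
\[
0\le y_x(v)\le s(v)+u(v)\ \text{ for } v\in S,\qquad\qquad 0\le y_x(v)\le s(v)\ \text{ for } v\notin S .
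\]
We let $\cost(S)$ be the minimum of $c\cdot x$ over all $S$-flows, or $\infty$ if there is none. For $W\ge 0$ we put $\OPT(W)=\min\{\cost(S): w(S)\le W\}$.
\end{definition}

Computing $\cost(S)$ is a minimum cost flow problem. Hence it takes polynomial time, and a finite value is attained by an integral $S$-flow~\cite{AMO}. Adding vertices to $S$ does not increase $\cost(S)$.

\section{Partitioning Flows on Surfaces}

A graph with $N$ vertices and Euler genus at most $g$ has treewidth at most $2\sqrt{(2g+3)N}$~\cite{DMW}. Together with the standard separator lemma for graphs of bounded treewidth~\cite{Bod}, this gives the following statement. From now on $\beta=3\sqrt{2g+3}$.

\begin{proposition}\label{prop:sep}
The vertex set of every graph with $N\ge1$ vertices and Euler genus at most $g$ has a partition $L\uplus S\uplus R$ with $|S|\le\beta\sqrt N$, with $|L|,|R|\le 2N/3$, and with no edge between $L$ and $R$.
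\end{proposition}

For $0<\delta\le1$ put $\gamma=\lceil 108\beta^2/\delta^2\rceil$. The next lemma runs a recursion as in~\cite[Lemma 2]{FLRS} and counts each separator vertex once for every piece that receives it. In this form the statement goes back to Frederickson~\cite{Fre}. We include the proof to fix the constants.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a graph with $N$ vertices and Euler genus at most $g$. There are vertex sets $V_1,\dots,V_m$, each of size at most $\gamma$, such that every vertex and every edge of $\Gamma$ lies within one of them, and
\[
\sum_{j=1}^m|V_j|\le(1+\delta)N,\qquad 1\le m\le 1+6N/\gamma .
\]
\end{lemma}

\begin{proof}
If $N<\gamma/3$ we take the single set $V(\Gamma)$. For $N\ge\gamma/3$ we show by induction that the sets can be chosen with sizes between $\gamma/3$ and $\gamma$, and with total size at most $(1+\delta)N-6\beta\sqrt N$. This implies both inequalities.

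If $N\le\gamma$ we again take $V(\Gamma)$. This suffices because $\delta\sqrt N\ge\delta\sqrt{\gamma/3}\ge6\beta$. If $N>\gamma$, take $L,S,R$ from Proposition~\ref{prop:sep} and put $N_1=|L\cup S|$ and $N_2=|R\cup S|$. Both numbers are at least $N/3$. Both are smaller than $N$, because $\sqrt N>3\beta$. We apply the induction hypothesis to $\Gamma[L\cup S]$ and $\Gamma[R\cup S]$, which together contain every vertex and every edge. Since $N_1+N_2\ge N$, concavity gives
\[
\sqrt{N_1}+\sqrt{N_2}\ge\big(\sqrt{1/3}+\sqrt{2/3}\big)\sqrt N\ge\tfrac43\sqrt N .
\]
The total size is therefore at most
\[
(1+\delta)(N+|S|)-8\beta\sqrt N\le(1+\delta)N+2\beta\sqrt N-8\beta\sqrt N,
\]
as claimed.
\end{proof}

We now transfer Lemma~\ref{lem:cover} from graphs to flows. The bounds depend only on the number of marked vertices, and not on the size of the graph or the amount of flow.

\begin{lemma}\label{lem:flow}
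Let $G$ be a digraph and $Z\subseteq V$ a set such that $G\setminus Z$ has Euler genus at most $g$. Let $z\in\mathbb{Z}^E$ and $D\subseteq V\setminus Z$. There are sets $V_1,\dots,V_m$ with union $D$ and vectors $z_1,\dots,z_m\in\mathbb{Z}^E$ with sum $z$ such that the following hold.
\begin{enumerate}\setlength\itemsep{-1mm}
\item $|V_j|\le\gamma$ for all $j$, $\ \sum_j|V_j|\le(1+\delta)|D|$, and $1\le m\le1+6|D|/\gamma$.
\item $z_j(e)$ conforms to $z(e)$ for every arc $e$, and $\partial z_j(v)$ conforms to $\partial z(v)$ for every $v\notin Z$.
\item $\partial z_j(v)=0$ for every $v\in D\setminus V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each arc $e$ by $|z(e)|$ parallel copies, reversed if $z(e)<0$. In the resulting multigraph the out-degree of $v$ minus its in-degree equals $\partial z(v)$. We modify the multigraph in two ways.

First we remove $Z$. A copy with both ends in $Z$ is set aside. If a copy has exactly one end in $Z$, we replace that end by a new vertex of degree one. Second, for every $v\notin Z$ with $\partial z(v)\ne0$ we add a new vertex $\hat v$, joined to $v$ by $|\partial z(v)|$ parallel {\em auxiliary} arcs. They point towards $v$ if $\partial z(v)>0$ and away from $v$ otherwise. The new multigraph embeds in the same surface as $G\setminus Z$. In it, every vertex of $V\setminus Z$ has equal in-degree and out-degree.

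Take pairwise disjoint small discs around the vertices of $V\setminus Z$. On the boundary of such a disc there are equally many points where an arc enters and points where an arc leaves. Unless there are no points at all, two of different kinds are consecutive on the boundary. Join them by a chord, discard them, and repeat. The chords obtained do not cross. Erase the old drawing inside the disc and keep the chords.

After this is done in every disc, the arcs and chords form directed curves. Each curve is either closed or has both ends at new vertices. The curves are simple, and they meet each other only at their ends. Every copy that was not set aside lies on exactly one curve. We regard each copy that was set aside as one more curve, which is not drawn and has no end at a new vertex.

For a curve $t$ let $z^t(e)$ be the number of copies of $e$ on $t$, multiplied by the sign of $z(e)$. Then $\sum_tz^t=z$, and $z^t(e)$ conforms to $z(e)$. Let $v\notin Z$. Each time $t$ crosses the disc of $v$ it uses one entering arc and one leaving arc, and auxiliary arcs do not contribute to $z^t$. Hence $\partial z^t(v)$ is $1$ if $t$ starts at $\hat v$, is $-1$ if $t$ ends at $\hat v$, and is $0$ otherwise. The first case requires $\partial z(v)>0$ and the second requires $\partial z(v)<0$. So $\partial z^t(v)$ conforms to $\partial z(v)$.

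Let $\Gamma$ be the graph on $D$ in which $v$ and $v'$ are adjacent if some curve joins $\hat v$ and $\hat v'$. Choosing one curve for each edge gives an embedding of $\Gamma$, apart from isolated vertices, in our surface. Let $V_1,\dots,V_m$ be given by Lemma~\ref{lem:cover} for $\Gamma$. For each curve $t$, the set of $v\in D$ with $\partial z^t(v)\neq0$ is empty, a single vertex, or an edge of $\Gamma$. Assign $t$ to an index $j$ such that $V_j$ contains this set. Let $z_j$ be the sum of $z^t$ over the curves assigned to $j$. All three properties follow.
\end{proof}

The multigraph in this proof may be exponentially large. This is harmless, since the lemma is used only in the analysis. The next corollary is immediate from property 2 and $\sum_jz_j=z$.

\begin{corollary}\label{cor:between}
In the setting of Lemma~\ref{lem:flow}, let $z'=\sum_j\theta_jz_j$ with all $\theta_j\in[0,1]$. Then $z'(e)$ lies between $0$ and $z(e)$ for every arc $e$, and $\partial z'(v)$ lies between $0$ and $\partial z(v)$ for every $v\notin Z$.
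\end{corollary}

\section{Approximation Schemes}

Fix $g$, $h$, $\rho\ge1$ and $0<\epsilon\le1$. We use Section 3 with $\delta=\epsilon/(12\rho)$, and we put
\[
W_0=\frac{4(h+1)\rho\gamma}{\epsilon},\qquad q=19W_0=O\!\left(\frac{(g+1)(h+1)\rho^3}{\epsilon^3}\right).
\]

\paragraph{Bounded exchanges.}
We first show that a solution which nearly exhausts the enlarged budget can be improved by changing at most $q$ facilities.

\begin{lemma}\label{lem:exchange}
Consider a network on a digraph in $\cG_{g,h}$ and a number $0\le W\le\rho n$. Let $A,O\subseteq V$ satisfy
\[
w(O)\le W,\qquad (1+\epsilon)W-\rho<w(A)\le(1+\epsilon)W,\qquad \cost(O)\le\cost(A)<\infty .
\]
Then there is a set $B$ with $w(B)\le(1+\epsilon)W$ and $|A\triangle B|\le q$ such that
\[
\cost(B)-\cost(O)\le\Big(1-\frac1n\Big)\big(\cost(A)-\cost(O)\big).
\]
\end{lemma}

\begin{proof}
All weights are at least $1$, so $|A\triangle O|\le3W$. If $W<W_0$ we take $B=O$. Assume from now on that $W\ge W_0$, and put $\tau=W_0/W$. Since $W_0\ge\rho$, we have $1/n\le\tau\le1$.

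Let $x^A$ be an optimal integral $A$-flow and $x^O$ an optimal integral $O$-flow. Let $Z$ be a set of at most $h$ apices. Apply Lemma~\ref{lem:flow} to $z=x^O-x^A$ and $D=(A\triangle O)\setminus Z$. Let $P_j$ be the set of vertices of $V_j\cap A$ that lie in no other set $V_i$. Applying the part $z_j$ requires us to open $V_j\cap O$ and allows us to close $P_j$. Accordingly we put
\[
a_j=w(V_j\cap O)-w(P_j).
\]

\medskip\noindent{\em The parts save weight in total.}
Suppose $v\in D$ lies in $\mu(v)\ge1$ of the sets $V_j$. If $v\in O$, it contributes $\mu(v)w(v)$ to $\sum_ja_j$. If $v\in A$, it contributes $-w(v)$ when $\mu(v)=1$ and $0$ otherwise. Therefore
\begin{align*}
\sum_ja_j&\le w(D\cap O)-w(D\cap A)+\rho\sum_{v\in D}(\mu(v)-1)\\
&\le w(O)-w(A)+\rho h+\rho\delta|D|\\
&\le-\epsilon W+\rho(h+1)+3\rho\delta W .
\end{align*}
By the choice of $\delta$ and because $W\ge W_0$, each of the last two terms is at most $\epsilon W/4$. Hence
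\begin{equation}\label{eq:save}
\sum_ja_j\le-\epsilon W/2 .
\end{equation}

\medskip\noindent{\em Choosing a few parts.}
A single part may increase the weight, and it may be unbalanced at the apices. We therefore combine several parts. Consider the polytope of all $(\theta_0,\theta_1,\dots,\theta_m)\in[0,1]^{m+1}$ that satisfy
\begin{align}
\sum_{j\ge1}\theta_j\,\partial z_j(v)&=\theta_0\,\partial z(v)\qquad\text{for all } v\in Z,\label{eq:apex}\\
\sum_{j\ge1}\theta_ja_j&=\tau\sum_{j\ge1}a_j,\label{eq:weight}\\
\sum_{j\ge0}\theta_j&=\tau(m+1).\label{eq:size}
\end{align}
It contains the point $(\tau,\dots,\tau)$. Let $\theta$ be a vertex of the polytope that minimizes $\sum_{j\ge1}\theta_j\,(c\cdot z_j)$. There are at most $h+2$ equations, so at most $h+2$ coordinates of $\theta$ are {\em fractional}, that is, strictly between $0$ and $1$. With $j$ ranging over $1,\dots,m$, define
\[
x=x^A+\sum_j\theta_jz_j,\qquad
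B=\Big(A\cup(O\cap Z)\cup\bigcup_{\theta_j>0}(V_j\cap O)\Big)\setminus\bigcup_{\theta_j=1}P_j .
\]

\medskip\noindent{\em The vector $x$ is a $B$-flow.}
By Corollary~\ref{cor:between}, $x(e)$ lies between $x^A(e)$ and $x^O(e)$, so the arc bounds hold. Moreover $y_x(v)$ lies between $y_{x^A}(v)$ and $y_{x^O}(v)$ for every vertex $v$. For $v\notin Z$ this is Corollary~\ref{cor:between}, and for $v\in Z$ it follows from~\eqref{eq:apex}. Thus $0\le y_x(v)\le s(v)+u(v)$ for all $v$. It remains to show that $y_x(v)\le s(v)$ for $v\notin B$. There are three cases.
\begin{itemize}\setlength\itemsep{-1mm}
\item If $v\notin A\cup O$, then both $y_{x^A}(v)$ and $y_{x^O}(v)$ are at most $s(v)$.
\item If $v\in O\setminus A$, then $v\in D$ and $\theta_j=0$ whenever $v\in V_j$. By property 3 of Lemma~\ref{lem:flow}, $y_x(v)=y_{x^A}(v)\le s(v)$.
\item If $v\in A$, then $v\in P_j$ for some $j$ with $\theta_j=1$, and $v\notin O$. By property 3, $\partial z_i(v)=0$ for all $i\ne j$, so $\partial z_j(v)=\partial z(v)$. Hence $y_x(v)=y_{x^O}(v)\le s(v)$.
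\end{itemize}

\medskip\noindent{\em Cost.}
Comparing $\theta$ with $(\tau,\dots,\tau)$ gives
\[
\cost(B)\le c\cdot x\le c\cdot x^A+\tau\,(c\cdot z)=\cost(A)-\tau\big(\cost(A)-\cost(O)\big).
\]
As $\tau\ge1/n$, this implies the claimed inequality.

\medskip\noindent{\em Weight.}
The sets $P_j$ are pairwise disjoint subsets of $A$. So an index with $\theta_j=1$ contributes at most $a_j$ to $w(B)-w(A)$. A fractional index contributes at most
\[
w(V_j\cap O)=\theta_ja_j+(1-\theta_j)w(V_j\cap O)+\theta_jw(P_j)\le\theta_ja_j+\rho\gamma .
\]
The apices contribute at most $\rho h$. By~\eqref{eq:save} and~\eqref{eq:weight},
\[
w(B)-w(A)\le-\frac{\tau\epsilon W}{2}+(h+2)\rho\gamma+\rho h\le-\frac{\epsilon W_0}{2}+2(h+1)\rho\gamma=0 .
\]

\medskip\noindent{\em Size of the exchange.}
We have $m+1\le2+18W/\gamma$, and hence $\tau(m+1)\le2+18W_0/\gamma$. By~\eqref{eq:size}, at most $\tau(m+1)+h+2$ coordinates of $\theta$ are positive. Thus
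\[
|A\triangle B|\le h+\gamma(h+4)+18W_0\le19W_0=q . \qedhere
\]
\end{proof}

\paragraph{Approximation schemes for a given budget.}
Iterating Lemma~\ref{lem:exchange} gives our main theorem.

\begin{theorem}\label{thm:budget}
There is a deterministic algorithm that, given a network on a digraph in $\cG_{g,h}$ with weights in $[1,\rho]$ and a rational $W\ge0$, outputs a set $S$ with
\[
w(S)\le(1+\epsilon)W\qquad\text{and}\qquad\cost(S)\le\OPT(W).
\]
Its running time is $n^{O((g+1)(h+1)\rho^3/\epsilon^3)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
We first make all costs finite. Let $M=1+\sum_ec(e)b(e)$. For each vertex $v$ add a pendant vertex $v'$ with demand $0$, free supply $d(v)$, capacity $0$ and weight $1$. Add an arc from $v'$ to $v$ with bound $d(v)$ and cost $M$. The digraph stays in $\cG_{g,h}$, and now every set has finite cost. No cost has increased, and every cost that was finite before is less than $M$. Conversely, an integral flow of cost less than $M$ uses no new arc. So it suffices to solve the problem in the new network and discard the new vertices from the output. (If $\OPT(W)=\infty$ in the original network, the claim about the cost is vacuous.) Below, $n$, $V$, $\cost$ and $\OPT$ refer to the new network.

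If $w(V)\le(1+\epsilon)W$ we output $V$. Otherwise $W\le\rho n$. Let $C=\sum_ec(e)b(e)$. Start with $A=\emptyset$ and repeat the following two steps $T=\lceil n\ln(C+1)\rceil+1$ times.
\begin{enumerate}\setlength\itemsep{-1mm}
\item Add vertices to $A$ as long as this is possible with $w(A)\le(1+\epsilon)W$.
\item Replace $A$ by a set $B$ of minimum cost among all sets with $w(B)\le(1+\epsilon)W$ and $|A\triangle B|\le q$.
\end{enumerate}
Then output $A$. Step 2 solves at most $(n+1)^q$ minimum cost flow problems, which gives the running time.

Let $O$ attain $\OPT(W)$. Neither step increases $\cost(A)$. After step 1 we have $A\ne V$, and hence $w(A)>(1+\epsilon)W-\rho$. As long as $\cost(A)>\cost(O)$, Lemma~\ref{lem:exchange} shows that step 2 multiplies $\cost(A)-\cost(O)$ by at most $1-1/n$. This difference is at most $C$ at the start, and $Ce^{-T/n}<1$. It is an integer, so at the end it is at most $0$.
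\end{proof}

\paragraph{Approximation schemes with opening costs.}
When the weight of the open facilities is part of the objective, it is enough to guess it approximately.

\begin{theorem}\label{thm:ptas}
Fix $g$, $h$ and $\rho$. There is a PTAS for minimizing $f(S)+\cost(S)$ over all $S\subseteq V$, in networks on digraphs in $\cG_{g,h}$ with positive opening costs $f$ satisfying $\max f\le\rho\min f$.
\end{theorem}

\begin{proof}
Put $w=f/\min f$. Run Theorem~\ref{thm:budget} for $W=0$ and for $W=(1+\epsilon)^i$ with $0\le i\le\lceil\log_{1+\epsilon}(\rho n)\rceil$, and return the best set found. Let $O$ be optimal. Since $w(O)=0$ or $1\le w(O)\le\rho n$, one of these values satisfies $w(O)\le W\le(1+\epsilon)w(O)$. The corresponding output $S$ has $f(S)\le(1+\epsilon)^2f(O)$ and $\cost(S)\le\cost(O)$. Rescaling $\epsilon$ completes the proof.
\end{proof}

\section{Applications}

\subsection{Facility Location and Clustering Problems}

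Here the input is a graph or digraph with non-negative integer lengths, demands $d$ and capacities $u$. An {\em assignment} to a set $S$ sends each unit of demand to a vertex of $S$, so that each $i\in S$ receives at most $u(i)$ units. A unit at $j$ that is sent to $i$ costs $\dist(i,j)$. Different units at the same vertex may be sent to different facilities.

\begin{center}
\fbox{\begin{minipage}{13cm}
{\sc Capacitated $k$-Median}\\
{\sl Input:} A graph with lengths, demands and capacities, and an integer $k$.\\
{\sl Objective:} Find a set $S$ of at most $k$ vertices and an assignment to $S$ of minimum cost.
\end{minipage}}
\end{center}

\begin{center}
\fbox{\begin{minipage}{13cm}
{\sc Capacitated Facility Location}\\
{\sl Input:} A graph with lengths, demands, capacities and opening costs $f$.\\
{\sl Objective:} Find a set $S$ and an assignment to $S$ that minimize $f(S)$ plus the cost of the assignment.
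\end{minipage}}
\end{center}

Replace each undirected edge by two opposite arcs. Give every arc its length as cost and the bound $d(V)$, and put $s=0$. Routing an assignment along shortest paths gives an $S$-flow of the same cost. Conversely, an integral $S$-flow decomposes into cycles and paths, possibly of length zero, from facilities to units of demand. This gives an assignment that costs no more. So $\cost(S)$ is the minimum cost of an assignment to $S$.

In the version {\em with outliers}, a given number $t$ of units may be left unserved. To model it we add a vertex with free supply $t$, with no demand or capacity, and with an arc of cost $0$ and bound $t$ to every other vertex. No arc enters the new vertex, so it creates no shortcuts. The digraph is now in $\cG_{g,h+1}$. We apply Theorem~\ref{thm:budget} with unit weights and $W=k$, and Theorem~\ref{thm:ptas}.

\begin{lemma}\label{lem:location}
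The following hold on $\cG_{g,h}$, with or without outliers. For every fixed $\epsilon>0$, a polynomial time algorithm for {\sc Capacitated $k$-Median} opens at most $(1+\epsilon)k$ facilities, violates no capacity, and pays at most the optimum for $k$ facilities. {\sc Capacitated Facility Location} has a PTAS when the opening costs are positive and within a constant factor of each other.
\end{lemma}

\paragraph{Maximizing profit.}
In {\sc Capacitated $k$-Facility Profit} we open at most $k$ facilities and may leave any demand unserved. Serving a unit at $j$ from $i$ yields $r(j)-\dist(i,j)$, where $r(j)$ is a given non-negative integer, and the total is to be maximized. To each vertex $j$ attach a pendant vertex with free supply $d(j)$, through an arc towards $j$ of bound $d(j)$ and cost $r(j)$. The flow on this arc is the unserved demand at $j$. So the best profit of $S$ is $\sum_jr(j)d(j)-\cost(S)$.

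Theorem~\ref{thm:budget} gives a set $S$ with $|S|\le(1+\epsilon)k$ whose profit is at least the optimum for $k$ facilities. The profit of an assignment is the sum of the profits made by its facilities. If $|S|>k$, we keep the $k$ most profitable facilities and the units they serve. This retains at least a fraction $k/|S|\ge1/(1+\epsilon)$ of the profit.

\begin{lemma}\label{lem:profit}
{\sc Capacitated $k$-Facility Profit} has a PTAS on $\cG_{g,h}$.
\end{lemma}

\subsection{Domination Problems}

We use the definition of~\cite{BLP}.

\begin{center}
\fbox{\begin{minipage}{13cm}
{\sc Capacitated Dominating Set}\\
{\sl Input:} A graph $G$ and capacities $u:V\rightarrow\mathbb{N}$.\\
{\sl Objective:} Find a smallest set $S$ such that the vertices outside $S$ can be mapped to neighbors in $S$, with at most $u(v)$ of them mapped to each $v\in S$.
\end{minipage}}
\end{center}

The direct flow formulation splits each vertex into a server and a client, which destroys planarity. We go through {\sc Capacitated $k$-Median} instead. Give every edge length $1$, and give every vertex $v$ demand $1$ and capacity $u(v)+1$. We try all values of $k$ and keep the smallest capacitated dominating set found. Consider the run in which $k$ is the optimum. An optimal capacitated dominating set gives an assignment of cost $n-k$. By Lemma~\ref{lem:location} we find a set $S$ with $|S|\le(1+\epsilon)k$ and an assignment $\sigma:V\rightarrow S$ of cost at most $n-k$.

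We may assume that $\sigma(v)=v$ for all $v\in S$. Suppose that $v\in S$ and $\sigma(v)\ne v$. If $v$ has spare capacity, we reassign $v$ to itself. Otherwise $v$ serves some $j\ne v$. We then send $j$ to $\sigma(v)$ and $v$ to itself. By the triangle inequality the cost does not increase, and in both cases one more vertex serves itself.

Let $R$ be the set of vertices $j$ with $\dist(\sigma(j),j)\ge2$. Every vertex outside $S$ pays at least $1$, so
\[
(n-|S|)+|R|\le n-k,\qquad\text{that is,}\qquad|R|\le|S|-k\le\epsilon k .
\]
Every vertex outside $S\cup R$ is assigned to a neighbor in $S$, and each $v\in S$ serves at most $u(v)$ other vertices. Hence $S\cup R$ is a capacitated dominating set of size at most $(1+2\epsilon)k$. A factor $1+\epsilon$ in the assignment cost would not suffice here, as it could make $R$ as large as $\epsilon(n-k)$.

In {\sc Partial Capacitated Dominating Set}, a given number $t$ of vertices may remain undominated. We add a vertex with free supply $t$, with no demand or capacity, and with an arc of length $1$ to each of the $n$ original vertices. The argument above applies without change, and the at most $t$ vertices served by the new vertex are left undominated.

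\begin{lemma}\label{lem:dom}
{\sc Capacitated Dominating Set} and {\sc Partial Capacitated Dominating Set} have PTASs on $\cG_{g,h}$.
\end{lemma}

\subsection{Covering and Source Location Problems}

In {\sc Capacitated Set Cover} each element has a demand and each set has a capacity. We seek the fewest sets, each used at most once, that can together supply all the demands, where a set may supply only its own elements. Direct the incidence graph from sets to elements. Give each arc cost $0$ and the demand of its head as bound. Sets have demand $0$, elements have capacity $0$, and $s=0$. Then $\cost(S)=0$ if the sets in $S$ form a solution, and $\cost(S)=\infty$ otherwise.

In {\sc Simultaneous Source Location}~\cite{AGGMM} we are given a graph or digraph with vertex demands and edge capacities. We seek the fewest sources of unlimited supply from which all demands can be routed at the same time. We put $c=0$, $s=0$ and $u(v)=d(V)$ for all $v$, and we use the edge capacities as bounds. An undirected edge becomes two opposite arcs, which is correct because opposite flows cancel. Again $\cost(S)$ is $0$ for solutions and $\infty$ for all other sets. In both cases Theorem~\ref{thm:ptas} applies with unit opening costs.

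\begin{lemma}\label{lem:covering}
{\sc Capacitated Set Cover} has a PTAS when the incidence graph is in $\cG_{g,h}$. {\sc Simultaneous Source Location} has a PTAS on $\cG_{g,h}$.
\end{lemma}

Lemmata~\ref{lem:location}, \ref{lem:profit}, \ref{lem:dom} and~\ref{lem:covering} together give the following.

\begin{corollary}
On planar graphs, and more generally on $\cG_{g,h}$ for fixed $g$ and $h$, there are PTASs for {\sc Capacitated Dominating Set}, {\sc Partial Capacitated Dominating Set}, {\sc Capacitated Facility Location} with uniform opening costs, {\sc Capacitated $k$-Facility Profit}, {\sc Capacitated Set Cover} and {\sc Simultaneous Source Location}. For {\sc Capacitated $k$-Median}, a solution with at most $(1+\epsilon)k$ facilities that costs at most the optimum for $k$ facilities can be found in polynomial time. In all cases the capacities are arbitrary and are not violated.
\end{corollary}

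On planar graphs with unit weights the exponent of $n$ in these algorithms is $O(1/\epsilon^3)$. Some dependence of the exponent on $\epsilon$ is needed. A running time of $f(\epsilon)n^{O(1)}$ in our result for $k$-median would give an EPTAS for planar {\sc Capacitated Dominating Set}. With $\epsilon<1/k$, such a scheme decides whether there is a solution of size $k$, which is W[1]-hard~\cite{BLP}. Our method does not give a PTAS for {\sc Capacitated $k$-Median} with exactly $k$ facilities, does not handle opening costs of unbounded ratio, and does not reach all $H$-minor-free graphs. We leave these three extensions open.

\end{document}
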